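# Low-energy expansion and error bounds for the fully resummed medium-induced gluon spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

**At low energies the BDMPS-Z spectrum has been argued to reduce to one scattering, weighted by the probability that no other occurs. We determine the error of this picture and go beyond it. For a Yukawa brick we obtain the spectrum through second order in the gluon energy $\omega$, with its exact opacity dependence and a controlled remainder. The single-scattering formula first fails at order $\omega^2\ln^2\omega$. For the hard thermal loop interaction it misses a term that stays finite as $\omega\to0$, which we compute for evolving media. Finally, for the Yukawa interaction and any bounded density profile, we prove that keeping $k$ successive scatterings gives approximations that converge geometrically at every energy. Their error per unit opacity has an explicit bound, independent of the medium length.**

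## 1 Introduction

The BDMPS-Z formula [3] for medium-induced radiation is usually evaluated through the opacity expansion [4], an expansion around the harmonic oscillator [5], or numerically [6]. Andres, Dominguez and Gonzalez Martinez [1,2] argued that its low-energy limit is the first opacity result times a no-scattering probability, and checked this numerically for the Yukawa and hard thermal loop (HTL) interactions. Isaksen, Takacs and Tywoniuk [7] made this the first term of a resummed opacity expansion (ROE), which they evaluated through two real scatterings. The first ROE order for evolving media is studied in [8]. Most recently, Rodríguez Calvo [9] wrote the Yukawa spectrum as an average over a Poisson gas of Gaussian scattering centers, building on Arnold's formula [10], and evaluated it by Monte Carlo sampling.

To our knowledge, the error of these analytic approximations has not been bounded, and the low-energy limit of the full HTL spectrum has not been derived. In this work we address both questions. The new results are the second-order expansion (7), the HTL limits (13) and (14), and the all-energy bounds (17) and (18). The representation (6), on which the last two rest, is that of [9]. As in [1], the gluon is soft and massless and there is no kinematic cut.

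## 2 Medium-induced energy distribution

### 2.1 The all-order spectrum

For a medium of length $L$ and density $n(s)$, the energy distribution is [2]

$$
\omega\frac{dI^{\rm med}}{d\omega}\equiv\frac{2\alpha_sC_R}{\pi}\,\mathcal I=\frac{2\alpha_sC_R}{\omega}\,{\rm Re}\int_0^L\! ds\,n(s)\int_0^s\! dt\int_{\vec p\,\vec q\,\vec l} i\,\frac{\vec p\cdot\vec q}{q^2}\,\sigma(\vec q-\vec l)\,\widetilde{\mathcal K}(s,\vec l;t,\vec p). \tag{1}
$$

Here $\int_{\vec p}=\int d^2p/(2\pi)^2$, and $\sigma(\vec q)=-V(\vec q)+(2\pi)^2\delta^{(2)}(\vec q)\int_{\vec l}V(\vec l)$ is the dipole cross section for the collision rate $V$. The kernel $\widetilde{\mathcal K}$ is the propagator generated by $ip^2/2\omega+\frac12n\sigma$. The $\vec q$ integral replaces $\sigma\,\vec q/q^2$ by $\Sigma(l^2)\,\vec l/l^2$, with $\Sigma(l^2)=\int_{q^2>l^2}V(\vec q)$.

Define $f$ by $\vec l f/l^2=\frac{i}{2\omega}\int_0^s dt\int_{\vec p}\vec p\,\widetilde{\mathcal K}$. Given a screening scale $\mu$, we set $u=l^2/\mu^2$ and measure time in units of $2\omega/\mu^2$, so that the length becomes $\hat L=\mu^2L/2\omega$. Let $g(s,u)$ be $\frac12n\Sigma$ in these units, and let $\langle f_1,f_2\rangle=\int_0^\infty f_1f_2\,du/u$. Then

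$$
\mathcal I={\rm Re}\int_0^{\hat L}ds\,\langle g,f\rangle,\qquad \partial_sf=iu(1-f)-Bf,\qquad f(0,u)=0, \tag{2}
$$

where $B$ is the convolution of $\vec l f/l^2$ with $\frac12n\sigma$.

The low-energy formula of [1], which we call $\mathcal I_\Sigma$, follows on replacing $B$ by multiplication by $g(s,u)$. Replacing it by $g(s,0)$ gives $\mathcal I_1$, the form used for the Yukawa case in [2] and the first order of the ROE.

Both interactions are superpositions of Gaussians, $g=\int\nu_s(db)\,e^{-bu}$:

$$
\begin{aligned}
&\text{Yukawa:}&& g=\frac{\epsilon}{1+u},&&\nu_s=\epsilon\,e^{-b}db,&&\epsilon=\frac{2\omega n}{\mu^2}\equiv\frac{\omega}{\omega_{\rm BH}},\\
&\text{HTL:}&& g=\epsilon\ln\Big(1+\frac{\hat m^2}{u}\Big),&&\nu_s=\epsilon\,(1-e^{-\hat m^2b})\frac{db}{b},&&\epsilon=\frac{2\omega\alpha_sN_cT}{\mu^2}.
\end{aligned} \tag{3}
$$

Here $T$ is the temperature, $m_D$ the Debye mass and $\hat m=m_D/\mu$. The combination $\chi=\int_0^{\hat L}\epsilon\,ds$ does not depend on $\omega$. In the Yukawa case it is the opacity.

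Thus $B=\int\nu_s(db)(1-W_b)$, where $W_b$ is convolution with a normalized Gaussian of variance $1/b$. The field $\vec l\,(1-e^{-hu})/l^2$ is the two-dimensional Coulomb field of a Gaussian charge of variance $1/h$. Since variances add,

$$
W_b(1-e^{-hu})=1-e^{-h_bu},\qquad h_b=\frac{bh}{b+h}. \tag{4}
$$

This extends to ${\rm Re}\,h\ge0$, where

$$
|h_b|\le\min(|h|,b),\qquad |h_b-h|\le\frac{|h|^2}{b},\qquad h_b-\tilde h_b=\frac{h-\tilde h}{(1+h/b)(1+\tilde h/b)}. \tag{5}
$$

Now draw scatterings $(s,b)$ from a Poisson process of intensity $ds\,\nu_s(db)$. Let $h$ start at $0$, grow as $dh=i\,ds$ between scatterings, and jump to $h_b$ at each one. It stays in the closed first quadrant, and $|h(s)|\le s$. By (4), the average $f=\mathbb E[1-e^{-hu}]$ solves (2). Doing the $u$ integral gives the formula of [9],

$$
\mathcal I=\int_0^{\hat L}ds\int\nu_s(db)\;\mathbb E\ln\Big|1+\frac{h(s)}{b}\Big|. \tag{6}
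$$

The HTL collision rate is infrared divergent, so we first cut off large $b$. By (5), omitting one scattering changes all later values of $h$ by at most $\hat L^2/b$. Since $\int_1^\infty\nu_s(db)/b<\infty$, $h$ converges in mean when the cutoff is removed, and (2) and (6) survive the limit.

Below, $c$ denotes positive constants.

### 2.2 Low energies: Yukawa interaction

Consider a brick with $\chi\ge\chi_0>0$, and let $\Lambda=\ln(1/\epsilon)$. As $\epsilon\to0$,

$$
\boxed{\;\mathcal I=F_1+\pi\Big(\chi+\frac12\Big)\epsilon+c_2\,\epsilon^2+O(\chi\,\epsilon^3\Lambda^2)\;} \tag{7}
$$

where the constant in the remainder depends only on $\chi_0$, and

$$
\begin{aligned}
F_1&=\chi\Lambda-1+E_2(\chi),\\
F_2&=\chi\Lambda^2-2\Lambda\,[1-E_2(\chi)]+2\int_\chi^\infty dt\,\Big(1-\frac\chi t\Big)e^{-t}(\ln t+\gamma_E),\\
c_2&=2(F_2+F_2')-\frac{31}{3}F_1-\frac{32}{3}F_1'-F_1''+\Big(\frac{25}{18}+\frac{\pi^2}{6}\Big)(1+\chi)+\Big(\frac7{18}+\kappa\Big)\chi .
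\end{aligned} \tag{8}
$$

Primes denote $\chi$ derivatives at fixed $\Lambda$, and $E_2$ is the exponential integral. The constant is $\kappa=2-\frac{8}{3\sqrt3}{\rm Cl}_2(\pi/3)\simeq0.437$, with ${\rm Cl}_2$ the Clausen function. For a long medium,

$$
\lim_{\chi\to\infty}\frac{\mathcal I}{\chi}=\Lambda+\pi\epsilon+\Big(2\Lambda^2-\frac{31}{3}\Lambda+\frac{16}{9}+\frac{\pi^2}{6}+\kappa\Big)\epsilon^2+O(\epsilon^3\Lambda^2).
$$

The leading term $F_1$ is known [7,8], and the linear term is contained in the two ROE orders of [7]. The coefficient $c_2$ requires three real scatterings. The formula of [1] reproduces the first two terms of (7) but not the third:

$$
\mathcal I-\mathcal I_\Sigma=2(1+\chi)\,\epsilon^2\Lambda^2+O(\chi\,\epsilon^2\Lambda). \tag{9}
$$

**Derivation.** Let $S=1/(1+u)$. Angular integration gives $Bf=\epsilon(f-u\,Pf)$, where $P$ is the integral operator (with measure $du'$) whose kernel is

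$$
P(u,u')=\frac{2}{\big\{[1+(\sqrt u+\sqrt{u'})^2][1+(\sqrt u-\sqrt{u'})^2]\big\}^{3/2}},\qquad P1=S.
$$

Take the Laplace transform $\hat f$ in time, with variable $z=\epsilon w$. Set $\eta=-i\epsilon$, $\zeta=\eta(1+w)$ and $\theta=u/(u+\zeta)$. Eq. (2) becomes $z\hat f=\theta\,(1+\eta Pz\hat f)$. Iterating,

$$
\mathcal I={\rm Re}\int\frac{dw}{2\pi i}\frac{e^{\chi w}}{w^2}\sum_{n\ge0}\eta^nR_n,\qquad R_n=\int_0^\infty\frac{du\,S}{u+\zeta}\,(P\theta)^n1 . \tag{10}
$$

For $w>0$ we may rotate all momentum integrals together onto the ray $u=-iv$. On this ray $|P|\le2^{3/2}P(v,v')$ and $|S|\le\sqrt2\,S(v)$. Moreover, $|u+\zeta|\ge c\,(v+|\zeta|)$ throughout the sector $|\arg(1+w)|\le3\pi/4$. The $R_n$ therefore continue analytically to this sector, where

$$
|R_n|\le c^{\,n+1}(1+|\ell|),\qquad \ell\equiv-\ln\zeta=\Lambda+\frac{i\pi}{2}-\ln(1+w). \tag{11}
$$

In particular, the series converges there for small $\epsilon$. Appendix A shows that for small $\zeta$

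$$
\begin{aligned}
R_0&=\ell\,(1+\zeta+\zeta^2)+O(\zeta^3\ell),\\
R_1&=\ell-1-\zeta\Big(2\ell^2-\frac{26}{3}\ell+\frac{25}{18}+\frac{2\pi^2}{3}\Big)+O(\zeta^2\ell^2),\\
R_2&=\frac23\ell-\frac7{18}-\kappa+O(\zeta\ell^2).
\end{aligned} \tag{12}
$$

Choose the contour $w=1/\chi+re^{\pm3\pi i/4}$, $r\ge0$, on which $|\zeta|\ge\epsilon/\sqrt2$. Keeping only the terms shown in (12) changes the sum in (10) by at most $c|\zeta|^3(1+|\ell|^2)$. For $|\zeta|$ not small, this follows directly from (11). After rescaling $w$ by $1/\chi$, the contour integral of this error is seen to be $O(\chi\epsilon^3\Lambda^2)$.

The retained terms are inverted by expanding in $a$ the identity

$$
\int\frac{dw}{2\pi i}\frac{e^{\chi w}}{w^2}(1+w)^a=\chi+a+\frac{1}{\Gamma(-a)}\int_\chi^\infty dt\,(t-\chi)\,t^{-a-1}e^{-t}.
$$

It shows that $[\Lambda-\ln(1+w)]^n/w^2$ inverts to $F_n$ for $n=1,2$. Each factor of $w$ acts as $\partial_\chi$. Taking the real part gives (7).

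For $\mathcal I_\Sigma$, the operator $P$ is replaced by multiplication by $S$. Then $R_0$ and the bound (11) are unchanged, while $R_1=\int du\,uS^2/(u+\zeta)^2=\ell-2+O(\zeta\ell)$. The two sums in (10) thus differ by $\eta-2\eta\zeta\ell^2+O(|\zeta|^2(1+|\ell|))$. The first term is imaginary and drops out. The second gives (9).

### 2.3 Low energies: HTL interaction

For the HTL interaction the error of $\mathcal I_\Sigma$ does not vanish. Let $T(t)$ and $m_D(t)$ be positive and continuously differentiable on $[0,L]$. Then, in physical units,

$$
\boxed{\;\lim_{\omega\to0}\,(\mathcal I-\mathcal I_\Sigma)=\Big(2-\frac{\pi^2}{6}\Big)\,\alpha_sN_c\int_0^Ldt\,T(t)\;} \tag{13}
$$

For a brick, adding the expansion of $\mathcal I_\Sigma$ in appendix B gives every term that survives as $\omega\to0$:

$$
\mathcal I=\alpha_sN_cTL\Big[\frac{\Lambda_H^2}{2}+2+\frac{\pi^2}{24}\Big]-1+o(1),\qquad \Lambda_He^{\Lambda_H}=\frac{m_D^2}{2\omega\alpha_sN_cT}. \tag{14}
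$$

The formula of [1] therefore has the right logarithms, but not the right constant.

**Derivation.** Subtracting the two evolution equations gives the exact identity

$$
\mathcal I-\mathcal I_\Sigma=-{\rm Re}\int_0^{\hat L}\!dt\,\langle G,(B-g)f\rangle,\qquad G(t,u)=\int_t^{\hat L}\!ds\,g(s,u)\,e^{-iu(s-t)-\int_t^sg}. \tag{15}
$$

By (4), $(B-g)f=\mathbb E\int\nu_t(db)\,d$, with

$$
d=e^{-h_bu}-e^{-hu}-e^{-bu}+e^{-(b+h)u}.
$$

Grouping the exponentials in pairs shows that $|d|$ is at most each of $4$, $2bu$ and $|h|^2u/b+|h|ue^{-bu}$. Hence

$$
\int_0^\infty\frac{db}{b}\,|d|\le c\,(|h|u)^{1/2}. \tag{16}
$$

Fix a physical time inside the medium. Define $\tau$ by $\epsilon(t)\,\tau\ln\tau=1$, and put $u=v/\tau$. As $\omega\to0$ we have $\tau\to\infty$ and $\tau/\hat L\to0$, so the medium becomes homogeneous on the scale $\tau$. We need the limits of $G$ and of $h$.

*Limit of $G$.* Since $\tau g\to1$ at fixed $v$, we have $G\to1/(1+iv)$. Clearly $|G|\le1$. One integration by parts, using $|\partial_sg|\le cg/\hat L$, gives $|G|\le cg/u$. Therefore $|G|\le\min(1,c/v)$, uniformly in $t$.

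*Limit of $h$.* Let $\delta=(\ln\tau)^{-1/2}$, and call a scattering hard if $b<\delta\tau$. Hard scatterings occur at the rate $\epsilon\,[\ln\delta\tau+O(1)]$. This equals $(1+o(1))/\tau$ near $t$ and exceeds $c/\tau$ everywhere. Let $\Delta$ be the time since the last hard scattering, or since production if there was none. Then $\Delta/\tau$ has uniformly exponential tails, and it converges in law to a unit exponential variable $\xi$.

By (5), $|h|\le\delta\tau$ just after that scattering, and $|h|\le\delta\tau+\Delta$ from then until $t$. The soft scatterings are independent of the hard ones, and each displaces $h$ by at most $|h|^2/b$. Thus

$$
\mathbb E|h-i\Delta|\le\delta\tau+\frac{c\,\epsilon}{\delta\tau}\,\mathbb E\big[\Delta(\delta\tau+\Delta)^2\big]\le c\,\delta\tau,
$$

where we used $\epsilon\tau=\delta^2$. So $h/\tau\to i\xi$ in law, and $\mathbb E|h|\le c\tau$ uniformly in $t$.

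*The constant.* These bounds and (16) justify dominated convergence in (15). Since $b$ scales with $\tau$, the measure $\nu_t/\epsilon$ tends to $db/b$. Hence $\langle G,(B-g)f\rangle/\epsilon\to\mathcal E(i)$, where

$$
\mathcal E(a)=\int_0^\infty\frac{dv}{v}\,\frac1{1+av}\int_0^\infty\frac{db}{b}\;\mathbb E\,d\,\big|_{h=a\xi,\;u=v}.
$$

By (16), $\mathcal E$ is analytic for ${\rm Re}\,a>0$ and continuous up to $a=i$. It is constant for $a>0$ by scale invariance, so $\mathcal E(i)=\mathcal E(1)$.

Write $1/(1+v)=\mathbb E\,e^{-\xi'v}$, with $\xi'$ an independent copy of $\xi$. The $v$ integral is then of Frullani type, and

$$
\mathcal E(1)=\mathbb E\int_0^\infty\frac{db}{b}\ln\frac{(b+\xi)(b+\xi')}{(b+\xi+\xi')\big(b+\frac{\xi\xi'}{\xi+\xi'}\big)}=-\mathbb E\big[\ln y\,\ln(1-y)\big],\qquad y=\frac{\xi}{\xi+\xi'}.
$$

The last step uses $\int_{b_0}^\infty\frac{db}b\ln(1+a/b)=\frac12\ln^2(a/b_0)+\pi^2/6+o(1)$ as $b_0\to0$. Since $y$ is uniform on $[0,1]$, we find $\mathcal E(1)=-(2-\pi^2/6)$. This proves (13).

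### 2.4 Intermediate and high energies

We now return to the Yukawa interaction and remove the restriction to low energies. The density may be any bounded function, and $\epsilon$ denotes the maximum of $\epsilon(s)$.

For each $s$ in (6), label the earlier scatterings backwards in time, $s=t_0>t_1>t_2>\cdots$. Their parameters are $b_1,b_2,\dots$ and the gaps are $\Delta_j=t_j-t_{j+1}$. Let $h^{(k)}$ be the solution restarted from zero at $t_k$, and set $h^{(k)}=h$ if there are fewer than $k$ earlier scatterings. Define $\mathcal I_k$ by (6) with $h^{(k)}$ in place of $h$.

This is a finite-dimensional integral involving at most $k$ successive momentum transfers. For $k=1$, $h$ is reset at every scattering, so $\partial_sf=iu(1-f)-g(s,0)f$, and we recover the $\mathcal I_1$ of section 2.1.

For every $\omega$, $L$ and $k\ge1$,

$$
\boxed{\;\mathcal I\ge\mathcal I_1\;} \tag{17}
$$

$$
\boxed{\;|\mathcal I-\mathcal I_k|\le\chi\,\beta(\epsilon)\,\min\Big\{\Big(\frac{\pi\epsilon}{2}\Big)^{k-1},\;4^{-\lfloor (k-1)/(2m-1)\rfloor}\Big\}\;} \tag{18}
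$$

where

$$
\beta(\epsilon)=\frac{\epsilon\,[\,{\rm arsinh}\,\epsilon+{\rm arsinh}(1/\epsilon)\,]}{\sqrt{1+\epsilon^2}},\qquad m=1+\lceil\sqrt{2\epsilon}\,\rceil .
$$

The single-scattering result $\mathcal I_1$ is thus a lower bound at all energies. At low energies, each further scattering gains one power of $\omega$. At $\omega=0.1\,\omega_{\rm BH}$, for example, the error of $\mathcal I_3$ is below $0.008\,\chi$ for any length.

**Derivation.** Both $h(s)$ and $h^{(k)}(s)$ equal $i\Delta_0$ plus a number in the first quadrant. (If there is no earlier scattering, take $\Delta_0=s$.) On this convex set $|b+h|\ge|b+i\Delta_0|$. Since $h^{(1)}=i\Delta_0$, this proves (17). It also shows that the logarithms in $\mathcal I$ and $\mathcal I_k$ differ by at most $|h-h^{(k)}|/|b+i\Delta_0|$.

To bound $h-h^{(k)}$ we use the contraction argument familiar from random continued fractions and disordered strings [11]. Start at a time $t_*$ from any $h$ in the first quadrant. Let $D$ be the product of the factors $1+h/b$ over the later scatterings, with $h$ taken just before each one. We claim that

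$$
|D|^2\ge1+\tau^2K^2 \tag{19}
$$

for any $\tau\ge0$, where $K$ is the sum of $1/b$ over those scatterings that occur at or after $t_*+\tau$.

To see this, put $A=hD$ and $A\bar D=X+iY$, so that $X,Y\ge0$ and $|D|\ge1$. Between scatterings $D$ and $X$ are constant, while $\dot Y=|D|^2$ and $d|A|^2/ds=2Y$. At a scattering $A$ and $Y$ are unchanged, while

$$
X\to X+\frac{|A|^2}{b},\qquad |D|^2\to|D|^2+\frac{2X}{b}+\frac{|A|^2}{b^2}.
$$

It follows that $Y\ge s-t_*$, and then $|A|\ge s-t_*$. Induction over the scatterings from $t_*+\tau$ onwards gives $X\ge\tau^2K$ and (19).

Just after $t_k$ we have $|h-h^{(k)}|\le b_k$. By (5), the next $k-1$ scatterings divide this difference by the product of the factors $D$ of the two solutions. For any integer $j\ge1$, group these scatterings into $\lfloor(k-1)/(2j-1)\rfloor$ blocks of $2j-1$. The leftover ones cannot increase the difference. In each block, let $\tau$ be the sum of the gaps preceding its first $j$ scatterings, and let $K$ come from its last $j$. By (19), the block reduces the difference by at least a factor $1+\tau^2K^2$.

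The $b$'s are independent unit exponentials. So are the opacities $\int\epsilon(s)\,ds$ of the gaps, and each gap is at least its opacity divided by $\epsilon$. Our bound decreases with every gap, so we may replace the gaps by independent exponentials of rate $\epsilon$. The average then factorizes:

$$
|\mathcal I-\mathcal I_k|\le\chi\;\mathbb E\frac{1}{|b+i\Delta_0|}\;\rho_j^{\lfloor(k-1)/(2j-1)\rfloor},\qquad\rho_j=\mathbb E\frac1{1+\tau^2K^2}.
$$

In polar coordinates, the first average is $\epsilon\int_0^{\pi/2}d\phi/(\cos\phi+\epsilon\sin\phi)=\beta(\epsilon)$. For $j=1$,

$$
\rho_1\le\epsilon\,\mathbb E\int_0^\infty\frac{b^2\,d\Delta}{b^2+\Delta^2}=\frac{\pi\epsilon}{2}.
$$

For $j\ge2$ we use $1+\tau^2K^2\ge2\tau K$, $\mathbb E[1/\tau]=\epsilon/(j-1)$ and $1/K\le j^{-2}\sum b$. These give $\rho_j\le\epsilon/[2j(j-1)]$, so $\rho_m\le1/4$. This proves (18).

**How many scatterings are needed.** Take a brick in the intermediate regime, $\epsilon\gg1$ and $\chi\ge2m$. Eq. (6) states that $\mathcal I=\mathbb E\ln|D|$, with $D$ taken over the whole medium. Cut the medium into intervals of length $2\tau$, with $\tau=m/\epsilon$.

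The second half of each interval contains at least $m$ scatterings with probability at least $1/2$, because a Poisson variable with integer mean has that mean as its median. In that event, (19) and Jensen's inequality bound the average contribution of the interval from below by $\mathbb E\ln(\tau K)\ge\ln(m^2/\epsilon)\ge\ln2$. Hence

$$
\mathcal I\ge\frac{\ln2}{2}\Big\lfloor\frac{\chi}{2m}\Big\rfloor\ge\frac{\chi\ln2}{8m}. \tag{20}
$$

On the other hand, $\mathbb E|h^{(k)}|\le k/\epsilon$, and for $y>0$

$$
\int_0^\infty db\,e^{-b}\ln\Big(1+\frac yb\Big)\le\langle S,\min(1,yu)\rangle\le\psi(y)\equiv y\Big[1+\ln\Big(1+\frac1y\Big)\Big].
$$

Jensen's inequality then gives $\mathcal I_k\le\chi\,\psi(k/\epsilon)$.

Comparing with (20), we see that $\mathcal I_k/\mathcal I\to0$ as $\epsilon\to\infty$ if $k\ll\sqrt\epsilon/\ln\epsilon$. By (18) and (20), $\mathcal I_k/\mathcal I\to1$ if $k\ge2\sqrt\epsilon\ln\epsilon$. The usual heuristic count of $\sqrt{\omega/\omega_{\rm BH}}$ coherent scatterings [3] is therefore both necessary and sufficient, up to logarithms. In particular, the scale $m$ in (18) cannot be lowered by a power of $\epsilon$.

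At high energies a simpler bound is stronger than (18). The two logarithms both lie in $[0,\ln(1+\hat L/b)]$, and they coincide unless there are at least $k$ earlier scatterings. Hence $|\mathcal I-\mathcal I_k|\le\psi(\hat L)\,\chi^{k+1}/k!$.

## 3 Conclusions

We have established how far the single-scattering picture of low-energy radiation holds. For a Yukawa brick, the formula of [1] is exact through first order in $\omega$, and (7) supplies the next order at any opacity. For the HTL interaction it misses the finite term (13), which is produced by repeated real scatterings. For the Yukawa interaction in any bounded density profile, the version with the total cross section is a lower bound. It is also the first member of a sequence that converges to the full spectrum at every energy, with the explicit error (18).

These statements concern eq. (1). Thermal masses and kinematic limits, which matter for realistic soft gluons, are not included. We have also not extended (18) to the HTL interaction.

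## A Explicit integrations for the Yukawa brick

Directly, $R_0=\ell/(1-\zeta)$. Subtracting this from the integral of a smooth, decaying function $a(u)$ gives

$$
\int_0^\infty\frac{a\,du}{u+\zeta}=a(0)\,\ell+\int_0^\infty\frac{du}{u}\,[a-a(0)S]+O(\zeta\ell). \tag{21}
$$

The error is $a(0)\zeta\ell/(1-\zeta)-\zeta\int du\,[a-a(0)S]/[u(u+\zeta)]$.

We apply this to $J(u)=\int du'\,P(u,u')/(u'+\zeta)$, for which $P(u,0)=2S^3$. The subtracted integrand is $O(u'S^3(u))$ for $|u'|\le1$. For $|u'|>1$ we use $\int|P|\,|du'|\le c|S|$. The error is therefore uniform in $u$, and an elementary integration gives

$$
J=S^3\,[\,2\ell-3+u+4\ln(1+u)\,]+O(\zeta\ell S).
$$

Integrating once more, and using (21) in the second case,

$$
\int du\,SJ=\frac23\ell-\frac7{18}+O(\zeta\ell),\qquad
\int\frac{du\,SJ}{u+\zeta}=2\ell^2-\frac{20}{3}\ell+\frac7{18}+\frac{2\pi^2}{3}+O(\zeta\ell^2).
$$

Since $P\theta=S-\zeta J$,

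$$
R_1=\frac{\ell}{(1-\zeta)^2}-\frac{1}{1-\zeta}-\zeta\int\frac{du\,SJ}{u+\zeta},
$$

which is the second line of (12).

Similarly, $(P\theta)^21=PS+O(\zeta\ell)$ uniformly in $u$. We use the symmetry of $P$ and the identity $S/(u+\zeta)=[1/(u+\zeta)-S]/(1-\zeta)$ to get

$$
R_2=\int du\,SJ-\kappa+O(\zeta\ell^2),\qquad \kappa=\int du\,S\,PS.
$$

To evaluate $\kappa$, write both factors of $S$, and the operator $uP$, as superpositions of Gaussians. With three independent unit exponentials $b_i$, eq. (4) gives

$$
\kappa=\mathbb E\ln\frac{(b_1+b_2)(b_1+b_3)}{b_1b_2+b_2b_3+b_3b_1}=-1-\mathbb E\ln\frac{1-r^2}{3}.
$$

In the last step we integrated over $\sum b_i$. The remaining point is uniform in an equilateral triangle of unit circumradius, and $r$ is its distance from the center. With $y=1-1/(4\cos^2\phi)=\sin3\phi/(4\cos^2\phi\,\sin\phi)$,

$$
\mathbb E\ln(1-r^2)=-1-\frac4{\sqrt3}\int_0^{\pi/3}d\phi\;y\ln y,\qquad
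\int_0^{\pi/3}d\phi\;y\ln y=-\frac23{\rm Cl}_2\Big(\frac\pi3\Big)-\frac{\sqrt3}{4}(\ln3-2).
$$

This is the value of $\kappa$ quoted in section 2.2.

## B The single-scattering formula for an HTL brick

Set $\mu=m_D$. Then

$$
\mathcal I_\Sigma={\rm Re}\int_0^\infty du\;ig\left[\frac{\hat L}{iu+g}-\frac{1-e^{-(iu+g)\hat L}}{(iu+g)^2}\right].
$$

We change variable to $y=u/g$ and write $\lambda=g/\epsilon$, so that $\epsilon y\lambda(e^\lambda-1)=1$. After an integration by parts, the term proportional to $\hat L$ is

$$
\chi\int_0^\infty\frac{2y\,dy}{(1+y^2)^2}\Big[\frac{\lambda^2}{2}+{\rm Li}_2\Big(\frac1{1+u}\Big)\Big].
$$

Under this weight, $\ln y$ has mean zero, variance $\pi^2/12$ and exponential tails. The region $|\ln y|>\sqrt{\Lambda_H}$ therefore contributes $o(1)$. In the remaining region the dilogarithm tends to $\pi^2/6$, and

$$
\frac{\lambda^2}{2}=\frac{\Lambda_H^2}{2}-\frac{\Lambda_H^2}{1+\Lambda_H}\ln y+\frac12\ln^2y+o(1).
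$$

This term is thus $\chi\,[\Lambda_H^2/2+5\pi^2/24]+o(1)$.

For the other two terms, note that $0<d\ln u/d\ln y<1$, and that this ratio tends to $1$ at fixed $y$. The term without the exponential is $-\int\frac{du}{u}\,2y^2/(1+y^2)^2$, which tends to $-1$. The term with the exponential is bounded by $\int dy\,e^{-\chi\lambda}/(1+y^2)$, which tends to $0$. Adding (13) gives (14).
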